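\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[width=16cm,top=2.5cm]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\calO{\mathcal{O}}
\def\calE{\mathcal{E}}
\def\calP{\mathcal{P}}
\def\calM{\mathcal{M}}
\def\rmi{\mathrm{i}}
\def\rme{\mathrm{e}}
\def\Ec{E^{\mathrm{c}}}
\def\D{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

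\title{Lyapunov coefficients of all orders for Hopf bifurcations\\ with piecewise smooth nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Lyapunov coefficients of all orders for Hopf bifurcations in systems whose nonlinear part is continuous and piecewise smooth. The dimension is arbitrary and nothing is assumed about the switching set. The coefficients are indexed by rational numbers, and the first nonzero one determines the direction, uniqueness, stability and scaling law of the bifurcating orbit. We show that its index can be $1$, $2$, $5/2$ or any rational number $\geq3$, and nothing else. The value $5/2$ is impossible for smooth switching surfaces, while all other values occur already for nonlinearities built from terms $u_i|u_j|$. For analytic pieces the expansion converges and the cyclicity is finite. However, unlike in the smooth case, the index does not bound the cyclicity: index two allows arbitrarily many limit cycles in $\R^4$, with two switching surfaces and polynomial pieces of degree five.
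\end{abstract}

{\small\noindent\textbf{Key words:} degenerate Andronov-Hopf bifurcation, nonsmooth systems, Puiseux series, cyclicity

\medskip\noindent\textbf{AMS subject classifications:} 34C23, 37G15, 34C07, 34A36}

\section{Introduction}\label{s:intro}

When an equilibrium loses stability through a pair of complex eigenvalues $\mu\pm\rmi\omega$, the Lyapunov coefficients tell what happens next. For a smooth vector field they appear in the radial part of the normal form,
\begin{equation}\label{e:smooth}
\dot r=r(\mu+\sigma_2r^2+\sigma_4r^4+\dots),
\end{equation}
see \cite{Kuz}. We index them by the power of the amplitude that they multiply. If $\sigma_\nu$ is the first nonzero one, then its sign decides between a super- and a subcritical bifurcation, the amplitude scales as $|\mu|^{1/\nu}$, and at most $\nu/2$ limit cycles can be created by perturbation.

Models with drag or contact forces often contain second order modulus terms $u_i|u_j|$, cf.\ \cite{Fossen}, and then the reduction to \eqref{e:smooth} is not available. Steinherr Zazo and Rademacher \cite{SR} studied systems
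\begin{equation}\label{e:intro}
\dot u=A(\mu)u+G(u),\qquad u\in\R^n,
\end{equation}
with continuous and piecewise smooth $G(u)=\calO(|u|^2)$. For two transversal switching surfaces they found the leading coefficient $\sigma_1$ in any dimension \cite[Theorem 4.9]{SR}. For $\sigma_1=0$ they obtained the next coefficient in the plane and for a class of $3$D systems \cite[Theorem 3.12, Corollary 4.4]{SR}, provided that the linear part is in normal form and switching takes place where one of the two center coordinates vanishes. This arrangement makes the vector field smooth in the radius. As noted in \cite[Remark 2.7]{SR}, it cannot be achieved in general.

In this paper we construct all Lyapunov coefficients without any such arrangement. We only assume that $G$ is continuous and agrees at each point with one of finitely many $C^k$ maps that vanish to second order at the origin.

\medskip
Informally, the results are the following.

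The periodic orbits near the origin form one branch, parameterized by an amplitude $a>0$. Along it we have
\begin{equation}\label{e:introexp}
\mu(a)=-\sum_{1\le\nu\le k-1}\sigma_\nu a^\nu+o(a^{k-1}),
\end{equation}
where $\nu$ runs through finitely many \emph{rational} numbers, and this expansion can be differentiated (Theorem~\ref{t:main}). The range $\nu\le k-1$ is optimal. We call the least $\nu$ with $\sigma_\nu\ne0$ the \emph{order} of the Hopf point. At every order there is a unique bifurcating orbit, whose direction and stability are given by the sign of $\sigma_\nu$ (Corollary~\ref{c:main}). For $\sigma_1$ and $\sigma_2$ we give formulas that hold in full generality (Theorem~\ref{t:formulas}).

We then determine which orders occur (Theorem~\ref{t:orders}). They are exactly the elements of
\[
\{1,\;2,\;\tfrac52\}\cup\{\nu\in\Q:\nu\ge3\}.
\]
If the switching set consists of smooth hypersurfaces, then $5/2$ drops out. All remaining values are attained by systems whose only nonlinear terms are of the form $u_i|u_j|$.

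If the pieces are analytic, then \eqref{e:introexp} is a convergent Puiseux series, the Hopf point is either of finite order or a center, and only finitely many limit cycles bifurcate in any analytic family (Theorem~\ref{t:analytic}). To complete the analogy with \eqref{e:smooth}, one would like to bound this number in terms of the order. This is possible at order one, and for switching surfaces in general position (Proposition~\ref{p:cyc}). In general it is false from order two on: at order two there is no bound, even if the dimension, the number of switching surfaces and the polynomial degree are fixed (Theorem~\ref{t:nobound}).

\medskip
For illustration, write $[x]_+=\max(x,0)$ and consider
\begin{equation}\label{e:72}
\begin{cases}
\dot v=\mu v-w+v\,[z+v^3-w^2]_+,\\
\dot w=v+\mu w+w\,[z+v^3-w^2]_+,\\
\dot z=-z.
\end{cases}
\end{equation}
There is one switching surface. It is smooth, but tangent to the center eigenspace $\{z=0\}$. The bifurcation is subcritical of order $7/2$, and the amplitude is $a=(-3\pi\mu/2)^{2/7}(1+o(1))$, see \S\ref{s:low}. Such a tangency is present whenever the modulus is applied to a variable that does not take part in the linear oscillation.

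The obstacle in the proof is that, as $a\to0$, the orbit may graze the switching set or run along it, so there is no fixed sequence of crossings to expand about. We therefore do not follow the crossings. We solve the Lyapunov-Schmidt equations by iteration and show that each iterate can be replaced, up to the required error, by a function that is piecewise analytic in the phase, with break points and coefficients that are Puiseux series in $a$.

\medskip
We turn to related work. Besides \cite{SR}, which is applied to ship maneuvering in \cite{SR2}, there is a large literature on planar systems with switching lines. Lyapunov constants for these go back to \cite{CGP,GT}; see \cite{CLL,ZGW} for recent algorithms, \cite{BMP} for the finiteness of limit cycles, and \cite{ZKB,Simpson} for Hopf-like bifurcations and their scaling laws. Averaging of arbitrary order for piecewise smooth systems, also combined with Lyapunov-Schmidt reduction, is developed in \cite{LNR1,LNR2}. It relies on crossing the switching set in a fixed order and yields integer exponents. Fractional exponents are well known when a periodic orbit of finite size grazes a switching surface. The exponent $3/2$ of \cite{DN} is the mechanism behind \eqref{e:72}, and Lu \cite{Lu} has recently treated planar grazing of higher order, where the fractional term can add one limit cycle. Uniform bounds on the number of switchings in piecewise analytic systems are due to Sussmann \cite{Sus}, see also \cite{Shen}, and the use of subanalytic sets to bound cyclicity goes back to \cite{FP}. We know of no earlier construction of higher Lyapunov coefficients without a crossing assumption, nor of results on the possible orders.

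\medskip
The paper is organized as follows. In \S\ref{s:abstract} we fix the setting and construct the branch. The expansion is proved in \S\ref{s:all}. In \S\ref{s:first} we compute the first coefficients and restrict the possible orders, and \S\ref{s:cyc} concerns analytic pieces and cyclicity. The examples that show sharpness are in \S\ref{s:examples}. Two auxiliary results are proved in the appendix.

\section{Abstract setting}\label{s:abstract}

We consider, near $(u,\mu,\eta)=0$, the system
\begin{equation}\label{e:sys}
\dot u=A(\mu,\eta)u+G(u,\mu,\eta),\qquad u\in\R^n,\ \mu\in\R .
\end{equation}
The finitely many further parameters $\eta$ matter only for cyclicity. Elsewhere we take $\eta=0$ and omit them.

A continuous function $g$ is a \emph{continuous selection} of the \emph{pieces} $g_1,\dots,g_m$ if at each point it agrees with at least one of them. Such a piece is \emph{active} at that point. We use two elementary facts, cf.\ \cite[Chapter 4]{Scholtes}.
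\begin{itemize}
\item[(S1)] A continuous selection of $L$-Lipschitz functions on a convex set is $L$-Lipschitz. On an interval, its derivative is almost everywhere that of an active piece.
\item[(S2)] If the pieces are defined for $0<a<a_0$ and converge as $a\to0$, then so does the selection. The convergence is uniform in further variables if this holds for the pieces.
\end{itemize}
For (S2), note that a connected set covered by $m$ balls of radius $\delta$ has diameter at most $2m\delta$.

\begin{hypothesis}\label{h:main}
The matrix $A$ is a $C^\infty$ function of the parameters and has simple eigenvalues $\mu\pm\rmi\omega(\mu,\eta)$ with $\omega>0$. All other eigenvalues of $A(0,0)$ have nonzero real part. The map $G$ is a continuous selection of $C^k$ maps $G_1,\dots,G_m$, $2\le k\le\infty$, with $G_s(0,\mu,\eta)=0$ and $D_uG_s(0,\mu,\eta)=0$.
\end{hypothesis}

Hypothesis~\ref{h:main} is assumed throughout. Some refinements require smooth switching surfaces.

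\begin{hypothesis}\label{h:reg}
There are finitely many $C^k$ functions $h_j$ with $h_j(0,\mu,\eta)=0$ and $D_uh_j(0)\neq0$, such that $G$ agrees with a single piece on each \emph{cell}, i.e., on each set where all $h_j$ have prescribed nonzero signs.
\end{hypothesis}

The surfaces $H_j=\{h_j=0\}$ need not be transversal to each other. Both hypotheses hold in the setting of \cite[Theorems 2.6, 4.9]{SR}. Indeed, after straightening two transversal surfaces each piece extends from its quadrant to a full neighborhood, and $G=\calO(|u|^2)$ forces its derivative at $0$ to vanish.

\begin{remark}
The condition on $D_uG_s$ cannot be replaced by Lipschitz continuity and $G=\calO(|u|^2)$ alone. With $\zeta\in\C$ and $\rho=|\zeta|^2$, the system $\dot\zeta=(\mu+\rmi-\rho)\zeta$, $\dot z=-z+|z+\rho|-|z-\rho|$ has three branches of periodic orbits, given by $\rho=\mu$ and $z\in\{0,\pm2\mu\}$.
\end{remark}

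We apply a linear change of coordinates that depends smoothly on the parameters and is the identity at $(\mu,\eta)=0$. It preserves both hypotheses, and we choose it so that the critical eigenspace $\Ec$ and its invariant complement are constant, with
\[
Aq=(\mu+\rmi\omega)q,\qquad pA=(\mu+\rmi\omega)p,\qquad pq=2
\]
for a constant column $q$ and a constant row $p$. Then $\zeta=pu$ is a complex coordinate on $\Ec$.

By (S1), $G$ has Lipschitz constant $\calO(r)$ on the ball $|u|\le r$. Hence the Lipschitz version of the center manifold theorem applies, see \cite{AW,Van} and \cite[Proposition 2.2]{SR}.

\begin{proposition}\label{p:cm}
For small parameters there is a locally invariant graph $\calM_\mu$ over $\Ec$ that depends continuously on the parameters and contains all solutions that stay in a fixed small neighborhood of $0$. Its Lipschitz constant can be made arbitrarily small by shrinking the neighborhood and the parameter range.
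\end{proposition}

Next we set up the usual Lyapunov-Schmidt reduction, cf.\ \cite{CH}. Let $\av{\cdot}$ denote the mean over $\ph\in[0,2\pi]$, and put
\[
x_0(\ph)=\re(q\rme^{\rmi\ph}),\qquad \Pi f=f-\re\big(\av{\rme^{-\rmi\ph}pf}\,q\rme^{\rmi\ph}\big).
\]
Then $\Pi$ projects the continuous $2\pi$-periodic functions onto $Y=\{y:\av{\rme^{-\rmi\ph}py}=0\}$. For $f\in Y$ let $Kf$ be the unique solution in $Y$ of $\omega(0)y'-A(0)y=f$. By variation of constants, $K\Pi$ is a finite sum of operators
\begin{equation}\label{e:ops}
f\mapsto\psi_1(\ph)\int_0^\ph\psi_2f\qquad\text{and}\qquad f\mapsto\psi_1(\ph)\int_0^{2\pi}\psi_2f
\end{equation}
with analytic matrix functions $\psi_1,\psi_2$. In particular, it is bounded from $L^1$ to $L^\infty$.

We look for solutions $u(t)=a\,x(\Omega t)$ with $a>0$ and $x=x_0+y$, $y\in Y$. Thus the \emph{amplitude} $a$ is the first Fourier coefficient of $\zeta$. Put
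\[
\lambda=\mu+\rmi(\omega(\mu)-\Omega),\qquad b(\lambda)=\omega(0)/\Omega,\qquad \tilde A(\lambda)=b(\lambda)A(\mu)-A(0),
\]
so that $\mu$ and $\Omega$ are smooth functions of $\lambda\in\C$, and $b(0)=1$, $\tilde A(0)=0$. Then \eqref{e:sys} is equivalent to the following fixed point problem for $X=(y,\lambda)$:
\begin{equation}\label{e:fix}
y=K\Pi\big[\tilde A(\lambda)y+a\,b(\lambda)\gamma\big],\qquad
\lambda=-a\av{\rme^{-\rmi\ph}p\gamma},\qquad\text{where }\gamma=a^{-2}G(ax,\mu).
\end{equation}
The next statement is a version of \cite[Theorem 2.3]{SR}.

\begin{theorem}\label{t:branch}
For small $a>0$ and small $\eta$, \eqref{e:fix} has a unique solution $X$ in a fixed ball about $0$. It is continuous in $(a,\eta)$ and, uniformly in $\eta$, it is Lipschitz in $a$ with $X=\calO(a)$. For small parameters, every nonconstant periodic solution of \eqref{e:sys} near $0$ arises in this way, up to a time shift.
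\end{theorem}

\begin{proof}
The function $a\gamma=G(ax,\mu)/a$ is $\calO(a)$. Applying (S1), its Lipschitz constants with respect to $x$, $\mu$ and $a$ are $\calO(a)$, $o(1)$ and $\calO(1)$, respectively. The term $\tilde A(\lambda)y$ is of second order in $X$. So the uniform contraction principle gives the first two claims.

A small periodic solution lies on $\calM_\mu$, where $\dot\zeta=(\mu+\rmi\omega)\zeta+\calO(|\zeta|^2)$ is a planar Lipschitz system. Its return map to the positive real axis is increasing, so the orbit closes after one turn. Hence its frequency $\Omega$ is close to $\omega$, and after a time shift $u/a$ is close to $x_0$, because $\calM_\mu$ has a small Lipschitz constant. Thus $X$ lies in the ball of uniqueness.
\end{proof}

We write $\mu(a)$, or $\mu(a,\eta)$, for the real part of $\lambda$ along this branch. For given $\mu$, the small periodic orbits correspond bijectively to the solutions $a$ of $\mu(a)=\mu$.

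\section{Lyapunov coefficients of all orders}\label{s:all}

We write $f=\calO_1(a^N)$ if $f$ is locally Lipschitz in $a>0$ and $|f|+a|\partial_af|=\calO(a^N)$ for almost every $a$. The symbol $o_1(a^N)$ is defined in the same way. If $f$ also depends on $\ph$, the estimates are uniform in $\ph$. Theorem~\ref{t:branch} says that $X=\calO_1(a)$.

\begin{theorem}\label{t:main}
Assume Hypothesis~\ref{h:main} with $k<\infty$. There are real numbers $\sigma_\nu$, indexed by finitely many rational $\nu\in[1,k-1]$, such that
\begin{equation}\label{e:main}
\mu(a)=-\sum_\nu\sigma_\nu a^\nu+o_1(a^{k-1}).
\end{equation}
\end{theorem}

The $\sigma_\nu$ are the \emph{Lyapunov coefficients}. For $k=\infty$ the theorem applies with every finite $k$ and defines them for all $\nu$. The \emph{order} is the least $\nu$ with $\sigma_\nu\neq0$, if there is one. We first draw the conclusion for the dynamics.

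\begin{corollary}\label{c:main}
Suppose that the order is $\nu$. For small $\mu$, system \eqref{e:sys} has exactly one periodic orbit near $0$ if $\mu\sigma_\nu<0$, and none otherwise. Its amplitude is
\[
a=(-\mu/\sigma_\nu)^{1/\nu}(1+o(1)).
\]
If $\sigma_\nu<0$, this orbit, and the origin at $\mu=0$, are asymptotically stable within $\calM_\mu$. If $\sigma_\nu>0$, both are unstable.
\end{corollary}

\begin{proof}
By \eqref{e:main}, $\mu'(a)=-\nu\sigma_\nu a^{\nu-1}(1+o(1))$ almost everywhere. So $\mu(a)$ is strictly monotone, which gives the first claims.

Let $d(r,\mu)$, $0<r\le r_0$, be the displacement of the return map on $\calM_\mu$. For $\mu\neq0$ and $r$ small it has the sign of $\mu$. Let $\sigma_\nu<0$. For $\mu\le0$ there is no periodic orbit, so $d<0$ for $\mu<0$, and by continuity also for $\mu=0$. For small $\mu>0$ we thus have $d(r_0,\mu)<0$, so $d$ changes from positive to negative at its only zero. The case $\sigma_\nu>0$ is symmetric.
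\end{proof}

If all other eigenvalues have negative real part, then stability within $\calM_\mu$ is stability in $\R^n$, by the reduction principle \cite{AW,Van}.

\begin{remark}
The range of $\nu$ cannot be extended. For irrational $\theta\in(k-1,k)$ the system $\dot\zeta=(\mu+\rmi+|\zeta|^\theta)\zeta$ is $C^k$ and has $\mu(a)=-a^\theta$.
\end{remark}

\subsection{A class of approximations}

We call a set or function \emph{definable} if it is globally subanalytic, and use the following facts from \cite{vdD,vdDM}. Definable sets include the semialgebraic sets and the graphs of analytic functions restricted to compact boxes. They are closed under Boolean operations and projections, and they admit finite cell decompositions. In a definable family, the number of connected components of the fibers is bounded, and so is the number of monotonicity intervals of a function of one variable. Finally, the germs at $a=0^+$ of definable functions of $a$ are exactly the convergent Puiseux series $\sum_{j\ge j_0}c_ja^{j/l}$. We denote the field of these germs by $\calP$.

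Let $\calE$ be the class of functions $f(\ph,a)$, for $\ph\in[0,2\pi]$ and small $a>0$, with the following property. There are $0=\ph_0<\dots<\ph_l=2\pi$ in $\calP$ such that on each \emph{strip} $\ph_{i-1}(a)<\ph<\ph_i(a)$ the function $f$ is a finite sum
\[
\sum_jc_j(a)f_j(\ph),\qquad c_j\in\calP,\quad f_j\text{ analytic on }[0,2\pi].
\]
Values on the dividing curves are disregarded, and vector valued functions are treated by components.

Functions in $\calE$ are definable. The class is closed under sums, products and stripwise application of $\partial_a$. By cell decomposition it contains the indicator function of every definable set, and therefore the absolute value of each of its scalar members. It is also closed under $f\mapsto\int_0^\ph f$, because an antiderivative of $f_j$, composed with $\ph_i$, lies in $\calP$. Thus the operators \eqref{e:ops} map $\calE$ to continuous functions in $\calE$, and $\av{f}\in\calP$ for $f\in\calE$.

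The following lemma replaces all information on the switching set.

\begin{lemma}\label{l:sel}
Let $g(\ph,a)$ be a continuous selection of continuous functions $g_1,\dots,g_m$ that are locally Lipschitz in $a$. Let $\hat g_1,\dots,\hat g_m\in\calE$ be continuous, let $N\ge0$ be an integer and $\eps>0$, and suppose that
\[
|g_s-\hat g_s|+a|\partial_a(g_s-\hat g_s)|\le\eps a^N
\]
for small $a$. Then there is $\hat g\in\calE$ such that, for every analytic matrix function $\psi$ on $[0,2\pi]$, the function $F(\ph,a)=\int_0^\ph\psi\,(g-\hat g)$ satisfies
\[
|F|+a|\partial_aF|\le C\eps a^N
\]
for small $a$. The constant $C$ depends on $\psi$, $N$ and the $\hat g_s$, but not on $\eps$.
\end{lemma}

\begin{proof}
Join two indices $s,s'$ at the point $(\ph,a)$ if $|\hat g_s-\hat g_{s'}|\le3\eps a^N$. This defines a graph on $\{1,\dots,m\}$ that depends definably on the point. Choose strips on which the graph is constant. All indices that are active at a point are joined, and indices in different components of the graph satisfy $|g_s-g_{s'}|>\eps a^N$. Since $g$ is continuous, the component that contains the active indices is locally constant, hence constant on each strip. On the $i$th strip pick $s_i$ in this component and put $\hat g=\hat g_{s_i}$. Then
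\begin{equation}\label{e:close}
|\hat g_s-\hat g_{s_i}|\le3m\eps a^N\ \text{ for active }s,\qquad |g-\hat g|\le4m\eps a^N,
\end{equation}
which gives the bound for $F$.

The derivative $\partial_aF$ consists of $\int_0^\ph\psi\,\partial_a(g-\hat g)$ and of boundary terms from the dividing curves. By \eqref{e:close} the jumps of $\hat g$ are at most $8m\eps a^N$. Moreover $a\ph_i'(a)\to0$, as $\ph_i$ is a bounded Puiseux series. So the boundary terms are $o(a^{N-1})$.

By (S1), almost everywhere $\partial_ag=\partial_ag_s$ for an active $s$, and then
\[
|\partial_a(g-\hat g)|\le\eps a^{N-1}+|\partial_a(\hat g_s-\hat g_{s_i})|.
\]
In view of \eqref{e:close} it remains to show, for each scalar component $f$ of each difference $\hat g_s-\hat g_{s'}$, that
\[
I(a):=\int_0^{2\pi}\mathbf 1_{\{|f|\le3m\eps a^N\}}\,|\partial_af|\D\ph\le C\eps a^{N-1}.
\]
There is $M$, independent of $\ph$ and $\eps$, such that $f(\ph,\cdot)$ has at most $M$ intervals of monotonicity. On each of them, the variation of $f$ over the set where $|f|\le\delta$ is at most $2\delta$. By Fubini's theorem,
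\[
\int_{a/2}^{2a}I\le2\pi M\cdot6m\eps(2a)^N .
\]
The integrand defining $I$ lies in $\calE$, so $I\in\calP$, and $I$ is monotone near $0$. Hence $I(a)$ is at most the mean of $I$ over $[a/2,a]$ or over $[a,2a]$, and the claim follows.
\end{proof}

\subsection{Proof of the expansion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Along the branch, $\gamma$ is a continuous selection of $\gamma_s=a^{-2}G_s(ax,\mu)$. Let $P_s$ be the Taylor polynomial of $G_s$ of degree $k$ in $(u,\mu)$. It has no terms of degree less than two in $u$, so $a^{-2}P_s(ax,\mu)$ is a polynomial in $(x,\mu,a)$. Since $(ax,\mu)=\calO_1(a)$, Taylor's theorem for $G_s$ and $DG_s$ gives
\begin{equation}\label{e:taylor}
\gamma_s=a^{-2}P_s(ax,\mu)+o_1(a^{k-2}).
\end{equation}
In particular $\gamma=\calO_1(1)$.

We claim that for $1\le N\le k-1$ there is $\hat X=(\hat y,\hat\lambda)$, with continuous $\hat y\in\calE$ and with real and imaginary parts of $\hat\lambda$ in $\calP$, such that
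\begin{equation}\label{e:ind}
X-\hat X=\calO_1(a^N).
\end{equation}
For $N=1$ take $\hat X=0$. Given \eqref{e:ind}, the functions $\hat\gamma_s=a^{-2}P_s(a(x_0+\hat y),\re\hat\lambda)$ are continuous and lie in $\calE$. By \eqref{e:taylor},
\begin{equation}\label{e:gs}
\gamma_s-\hat\gamma_s=\calO_1(a^N)+o_1(a^{k-2}).
\end{equation}
If $N\le k-2$, this is $\calO_1(a^N)$. Lemma~\ref{l:sel} then provides $\hat\gamma\in\calE$ such that every operator \eqref{e:ops} maps $\gamma-\hat\gamma$ to $\calO_1(a^N)$. Define the next approximation as the right-hand side of \eqref{e:fix}, with $X,\gamma$ replaced by $\hat X,\hat\gamma$, and with $\tilde A,b$ replaced by their Taylor polynomials of degree $k$. It is again of the required form. Its error is $\calO_1(a^{N+1})$, because $\gamma$ enters \eqref{e:fix} with a factor $a$, the term $\tilde A(\lambda)y$ is of second order, and $X,\hat X=\calO_1(a)$. This proves the claim.

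Now fix $\hat X$ for $N=k-1$. Then \eqref{e:gs} is $o_1(a^{k-2})$, so Lemma~\ref{l:sel} applies for every $\eps>0$, with the same $\hat\gamma_s$. From the second equation of \eqref{e:fix} we obtain $\mu_\eps\in\calP$ with
\[
|\mu-\mu_\eps|+a|\mu'-\mu_\eps'|\le C\eps a^{k-1}\qquad\text{for }a<a(\eps),
\]
where $C$ is independent of $\eps$. Comparing two values of $\eps$, we see that the terms of $\mu_\eps$ with exponent less than $k-1$ do not depend on $\eps$, and that the coefficient of $a^{k-1}$ converges as $\eps\to0$. These terms and this limit form the sum in \eqref{e:main}. Its exponents are at least $1$, since $\mu=\calO(a)$.
\end{proof}

\section{The first coefficients and the possible orders}\label{s:first}

\subsection{Formulas}

The first two coefficients are given by one-sided derivatives of $G$.

\begin{theorem}\label{t:formulas}
The limit $g_0(\ph)=\lim_{a\downarrow0}a^{-2}G(ax_0(\ph),0)$ exists, and
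\[
\sigma_1=\re\av{\rme^{-\rmi\ph}pg_0}.
\]
If $k\ge3$, put $x_1=K\Pi g_0$ and $g(\ph,a)=a^{-2}G(ax_0+a^2x_1,-\sigma_1a)$. Then $g_1=\lim_{a\downarrow0}(g-g_0)/a$ exists, and $\mu(a)=-\sigma_1a-\sigma_2a^2+o(a^2)$ with
\[
\sigma_2=\re\av{\rme^{-\rmi\ph}pg_1}.
\]
\end{theorem}

\begin{proof}
The functions
\[
a^{-2}G_s(ax,\mu)=\int_0^1(1-\theta)D_u^2G_s(\theta ax,\mu)[x,x]\D\theta
\]
are $C^{k-2}$ in $(x,\mu,a)$, including $a=0$. By (S2), $g_0$ exists as a uniform limit. The Lipschitz estimates in the proof of Theorem~\ref{t:branch} give $\gamma=g_0+o(1)$, and \eqref{e:fix} yields $\sigma_1$.

Let $k\ge3$. By (S1), $a^{-2}G(ax,\mu)$ is Lipschitz in $(x,\mu,a)$, so $\gamma=g_0+\calO(a)$. Then \eqref{e:fix} gives $y=ax_1+\calO(a^2)$ and $\mu=-\sigma_1a+\calO(a^2)$. Hence $\gamma=g+\calO(a^2)$ and
\begin{equation}\label{e:mug}
\mu(a)=-a\re\av{\rme^{-\rmi\ph}pg}+\calO(a^3).
\end{equation}
The function $g$ is a continuous selection of functions
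\begin{equation}\label{e:Qc}
Q_s(\ph)+a\,c_s(\ph,a),\qquad Q_s=\tfrac12D_u^2G_s(0)[x_0,x_0],
\end{equation}
where $c_s$ is continuous up to $a=0$, and Lipschitz if $k\ge4$. For fixed $\ph$ and small $a$, only pieces with $Q_s(\ph)=g_0(\ph)$ are active, so $(g-g_0)/a$ is a continuous selection of the $c_s(\ph,a)$. By (S2) it converges. It is uniformly bounded, so dominated convergence in \eqref{e:mug} completes the proof.
\end{proof}

For second order modulus terms the formulas become explicit. In the next statement $A$ need not be in normal form, and $p,q$ are the eigenvectors of $A(0)$.

\begin{corollary}\label{c:modulus}
Consider \eqref{e:intro} with $G(u)=\sum_j|\ell_ju|\,B_ju+F_2(u,u)+F_3(u,u,u)$, where the $\ell_j$ are linear forms, the $B_j$ are matrices, and $F_2,F_3$ are symmetric multilinear maps. With $\alpha_j=\ell_jq$ we have
\[
\sigma_1=\frac1{3\pi}\re\sum_{\alpha_j\ne0}\Big(3|\alpha_j|\,pB_jq+\frac{\alpha_j^2}{|\alpha_j|}\,pB_j\bar q\Big).
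\]
If $\sigma_1=0$, then $\sigma_2=\re\av{\rme^{-\rmi\ph}pg_1}$, where $x_1=K\Pi\big[\sum_j|\ell_jx_0|B_jx_0+F_2(x_0,x_0)\big]$ and
\begin{align*}
g_1={}&\sum_{\alpha_j\ne0}\Big(|\ell_jx_0|\,B_jx_1+\sgn(\ell_jx_0)(\ell_jx_1)\,B_jx_0\Big)+\sum_{\alpha_j=0}|\ell_jx_1|\,B_jx_0\\
&+2F_2(x_0,x_1)+F_3(x_0,x_0,x_0).
\end{align*}
\end{corollary}

\begin{proof}
Use $\ell_jx_0=|\alpha_j|\cos(\ph+\arg\alpha_j)$ together with $\av{|\cos\ph|}=2/\pi$ and $\av{\rme^{-2\rmi\ph}|\cos\ph|}=2/(3\pi)$. The term $F_2(x_0,x_0)$ has no first harmonic. If $\sigma_1=0$, then $g$ involves only $\mu=0$, so the change of coordinates in \S\ref{s:abstract} has no effect, and differentiating in $a$ gives $g_1$ almost everywhere.
\end{proof}

For the planar system of \cite{SR} we have $q=(1,-\rmi)^{\mathsf T}$, $p=(1,\rmi)$, and recover $\sigma_1=\frac{2}{3\pi}(2a_{11}+a_{12}+b_{21}+2b_{22})$. The sum over $\alpha_j=0$ comes from switching planes that contain $\Ec$. It is not linear in $x_1$ and has no smooth counterpart.

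\subsection{Which orders occur}

Theorem~\ref{t:formulas} shows that there is no exponent between $1$ and $2$. The next result settles all other values.

\begin{theorem}\label{t:orders}
If $k\ge4$, then
\begin{equation}\label{e:gap}
\mu(a)=-\sigma_1a-\sigma_2a^2-\sigma_{5/2}a^{5/2}+\calO(a^3),
\end{equation}
and $\sigma_{5/2}=0$ under Hypothesis~\ref{h:reg}. Conversely, $5/2$ is the order of a planar piecewise polynomial system. Each of the numbers $1$, $2$ and each rational $\nu\ge3$ is the order of a system \eqref{e:intro} whose nonlinear terms are all of the form $u_i|u_j|$.
\end{theorem}

\begin{proof}
The converse is proved in \S\ref{s:low} and \S\ref{s:rational}. Put $\Delta=g-g_0-ag_1$, so that $\Delta=\calO(a)$. By \eqref{e:mug}, for \eqref{e:gap} it suffices to show that $\av{\psi\Delta}=\mathrm{const}\cdot a^{3/2}+\calO(a^2)$ for smooth $\psi$. We use the following consequence of \eqref{e:Qc} and (S1).
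\begin{itemize}
\item[($*$)] Suppose that for each $a'\in(0,a]$ some piece with $Q_s(\ph)=g_0(\ph)$ is active at $(\ph,a')$. Then $(g-g_0)/a'$ is uniformly Lipschitz in $a'$, and so $\Delta(\ph,a)=\calO(a^2)$.
\end{itemize}

\emph{The general case.} Each component of $Q_s-Q_{s'}$ is a combination of $1$, $\cos2\ph$ and $\sin2\ph$. Unless it vanishes identically, it has finitely many zeros, of multiplicity at most two. Cut the circle at all these zeros and at points between them. It suffices to consider one of the resulting arcs, say $(0,\delta]$, whose closure contains no such zero except possibly $0$. On it $g_0=Q_{s_0}$ for a fixed $s_0$. A piece that is active at $(\ph,a)$ satisfies $|Q_s(\ph)-Q_{s_0}(\ph)|=\calO(a)$. Hence there is $C_1$ such that, for every such piece,
\begin{itemize}
\item[(i)] if $\ph\ge C_1\sqrt a$, then $Q_s\equiv Q_{s_0}$;
\item[(ii)] if $\ph\ge C_1a$, then $Q_s-Q_{s_0}=\ph^2\beta_s(\ph)$ with a smooth function $\beta_s$.
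\end{itemize}
By (i) and ($*$), $\Delta=\calO(a^2)$ for $\ph\ge C_1\sqrt a$. In that region $(g-g_0)/a$ is also uniformly Lipschitz in $\ph$, so its limit $g_1$ is Lipschitz on $(0,\delta]$.

In the remaining layer put $a=t^2$ and $E(\tau,t)=t^{-2}\Delta(t\tau,t^2)$ for $0<\tau\le C_1$. This function is bounded. By (ii), for $t\le\tau/C_1$ it is a continuous selection of the functions
\[
\tau^2\beta_s(t\tau)+c_s(t\tau,t^2)-g_1(t\tau),
\]
which are uniformly Lipschitz in $t$. Thus $E(\tau,t)=E(\tau,0^+)+\calO(t)$ for $\tau\ge C_1t$, and
\[
\int_0^{C_1t}\psi\Delta\D\ph=t^3\int_0^{C_1}\psi(t\tau)E(\tau,t)\D\tau=t^3\psi(0)\int_0^{C_1}E(\tau,0^+)\D\tau+\calO(t^4).
\]
This proves \eqref{e:gap}.

\emph{Smooth switching surfaces.} We index the pieces by the cells. Call $H_j$ \emph{tangent} if $D_uh_j(0)$ vanishes on $\Ec$. For the other $j$, the function $D_uh_j(0)x_0(\ph)$ has two simple zeros. Let $Z$ be the set of all these zeros. We claim that there is $C_2$ such that, whenever $a$ is small and $\dist(\ph,Z)\ge C_2a$, some piece is active at $(\ph,a)$ for which the function $Q_s$ depends only on the arc of the complement of $Z$ that contains $\ph$. Then ($*$) gives $\Delta=\calO(a^2)$ outside a set of measure $\calO(a)$. Hence $\av{|\Delta|}=\calO(a^2)$ and $\sigma_{5/2}=0$.

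To prove the claim, choose a vector $e$ with $D_uh_j(0)e\neq0$ for all $j$. Near the origin, each line in direction $e$ meets each $H_j$ once. At the point $(ax_0+a^2x_1,-\sigma_1a)$ we have $h_j=\calO(a^2)$ for the tangent surfaces, and $|h_j|\ge c\,a\dist(\ph,Z)-\calO(a^2)$ with $c>0$ for the others. If $C_2$ is large, then a segment of length $\calO(a^2)$ in direction $e$ leads from this point, crossing only tangent surfaces, to a cell that depends only on the arc.

Displace the segment slightly, so that it starts in a cell whose closure contains the given point, and so that the order of the crossings, including coincidences, is the same for all nearby parallel segments. The latter holds for an open dense set of lines. Then the pieces $G_s,G_{s'}$ of two consecutive cells agree on a relatively open part of a tangent surface $H_j$, at distance $\calO(a)$ from the origin. There are finitely many triples $(s,s',j)$. So for small $a$, every triple that occurs has such open parts accumulating at the origin. It follows that the restriction of $G_s-G_{s'}$ to $H_j$ has vanishing second derivative at $0$. Since $DG_s(0)=DG_{s'}(0)=0$, the quadratic parts of $G_s$ and $G_{s'}$ agree on $T_0H_j\supset\Ec$. Thus $Q_s\equiv Q_{s'}$, and the claim follows.
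\end{proof}

\section{Analytic pieces and cyclicity}\label{s:cyc}

The \emph{cyclicity} of the family \eqref{e:sys} is the least $N$ such that, for all sufficiently small $(\mu,\eta)$, some fixed neighborhood of $0$ contains at most $N$ isolated periodic orbits. The order of the family is the order at $\eta=0$.

\begin{theorem}\label{t:analytic}
Suppose that $A$ and the pieces $G_s$ are analytic. Then $\mu(a,\eta)$ is definable for small $(a,\eta)$. Consequently:
\begin{itemize}
\item[(a)] The series $-\sum_\nu\sigma_\nu a^\nu$ is a Puiseux series that converges to $\mu(a)$ for small $a$.
\item[(b)] Either the order is finite, or at $\mu=0$ the manifold $\calM_0$ is filled with periodic orbits near $0$.
\item[(c)] The cyclicity is finite.
\end{itemize}
\end{theorem}

\begin{proof}
Extend \eqref{e:sys} by $\dot\mu=\dot\eta=\dot\Omega=0$ and $\dot\xi=\rmi\Omega\xi+pu$ with $\xi\in\C$. The resulting vector field is a continuous selection of analytic ones, which all vanish at the point $u=0$, $\xi=0$, $(\mu,\eta)=0$, $\Omega=\omega(0)$. It is definable on a small closed ball about this point. Indeed, decompose the ball into connected definable sets on each of which the same pairs of pieces coincide. By continuity, the set of active pieces is constant on each of them.

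By Proposition~\ref{p:switch}, there is $M$ such that every solution that starts close to this point is, for times up to $4\pi/\omega(0)$, a concatenation of at most $M$ arcs of the analytic flows of the pieces. The existence of such a concatenation between two given points, with the corresponding piece active along each arc, is a definable condition. So the flow is definable.

Let $T=2\pi/\Omega$. If $u$ is $T$-periodic and $\xi(0)=0$, then $\xi(T)/T$ is the first Fourier coefficient of $pu$. By Theorem~\ref{t:branch}, $\mu=\mu(a,\eta)$ holds if and only if the time $T$ map sends $(u_0,0)$ to $(u_0,Ta)$ for some small $u_0$ and some $\Omega$ near $\omega(0)$. Hence $\mu(a,\eta)$ is definable.

Now (a) holds because $\mu(\cdot,0)\in\calP$. If all $\sigma_\nu$ vanish, then $\mu(a)\equiv0$, and the branch is a continuous family of periodic orbits in $\calM_0$ that shrinks to $0$. This gives (b). Finally, the sets $\{a:\mu(a,\eta)=\mu\}$ form a definable family, so they have a bounded number of isolated points.
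\end{proof}

In two situations the order bounds the cyclicity, and analyticity is not needed. The second is the situation of transversal crossing, where the argument is standard, cf.\ \cite{LNR2}.

\begin{proposition}\label{p:cyc}
\textup{(a)} If $\sigma_1\ne0$, then the cyclicity is one.

\textup{(b)} Assume Hypothesis~\ref{h:reg}, and suppose that the hyperplanes $\ker D_uh_j(0)$ meet $\Ec$ in pairwise distinct lines. Then $\mu(a,\eta)$ is $C^{k-1}$ up to $a=0$, so only integer exponents occur. If the order is $\nu$, then the cyclicity is at most $\nu$.
\end{proposition}

\begin{proof}
(a) The estimate \eqref{e:taylor} with $k=2$ is uniform in $\eta$. By (S1) and (S2), $\gamma=g_0+o_1(1)$ uniformly in $\eta$. So $\partial_a\mu(a,\eta)=-\sigma_1(\eta)+o(1)$, where $\sigma_1(\eta)$ is continuous as the uniform limit of $-\mu(a,\eta)/a$. Hence $\mu(\cdot,\eta)$ is strictly monotone on a fixed interval.

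(b) The functions $G_s(ax,\mu,\eta)/a$ and $h_j(ax,\mu,\eta)/a$ are $C^{k-1}$, including $a=0$. The curve $x_0$ crosses the limiting hyperplanes transversally and one at a time. Fix a phase $\ph_*$ at which no crossing occurs. Then nearby solutions of $\Omega x'=Ax+G(ax,\mu,\eta)/a$ use the same sequence of pieces, and the equations
\[
x(\ph_*+2\pi)=x(\ph_*),\qquad\av{\rme^{-\rmi\ph}px}=1
\]
are $C^{k-1}$ in $(x(\ph_*),\mu,\Omega,a,\eta)$. At $a=0$ their linearization in the first three variables is injective, hence invertible: the first Fourier coefficient determines $(\mu,\Omega)$, and $K$ determines the rest. The implicit function theorem gives the smoothness. Since $\partial_a^\nu\mu\neq0$ near $(a,\eta)=0$, Rolle's theorem gives the bound.
\end{proof}

Part (b) covers the Bautin-type bifurcation described in \cite{SR}, where order two gives at most two limit cycles. One tangent switching surface is enough to destroy this picture.

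\begin{theorem}\label{t:nobound}
For every $N$ there is a family \eqref{e:sys} in $\R^4$, with one further parameter, that has order two and cyclicity at least $N$. It satisfies Hypothesis~\ref{h:reg} with two mutually transversal switching surfaces, and its pieces are polynomials of degree five in $u$.
\end{theorem}

The family is constructed in \S\ref{s:4D}.

\section{Examples}\label{s:examples}

We write $\zeta=v+\rmi w$ and $\rho=|\zeta|^2$. In all examples but one, the equation for the center variable has the form
\begin{equation}\label{e:radial}
\dot\zeta=(\mu+\rmi+R)\zeta
\end{equation}
with real $R$. Along the branch we then have
\begin{equation}\label{e:radial2}
\Omega=1,\qquad\zeta=r(\ph)\rme^{\rmi\ph},\qquad r'=(\mu+R)r,\qquad a=\av r,\qquad\mu=-\av R .
\end{equation}
If $R\ge0$ on the orbit, then $\av{|\mu+R|}\le2|\mu|$, and so
\begin{equation}\label{e:flat}
r=a\,(1+\calO(|\mu|)).
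\end{equation}

We also use $f_1(\ph)=\sin\ph\,|\sin\ph|$. It is \emph{antiperiodic}, meaning $f_1(\ph+\pi)=-f_1(\ph)$, and $f_1'''+4f_1'=4(\delta_0-\delta_\pi)$ in the sense of distributions. Hence its $l$th Fourier coefficient $\hat f_1(l)$ is nonzero exactly for odd $l$.

\subsection{The orders $7/2$ and $5/2$}\label{s:low}

Both examples rest on the estimate
\begin{equation}\label{e:cap}
\av{[a\cos^3\ph-\sin^2\ph]_+}\sim\frac1{2\pi}\int_\R[a-\ph^2]_+\D\ph=\frac{2}{3\pi}a^{3/2}.
\end{equation}
In \eqref{e:72}, periodic orbits have $z=0$. By \eqref{e:flat}, $R=a^2[a\cos^3\ph-\sin^2\ph]_+ +\calO(a^2|\mu|)$. Therefore $\mu(a)\sim-\frac2{3\pi}a^{7/2}$, as claimed in \S\ref{s:intro}.

Next consider the planar system
\[
\dot v=\mu v-w+[v^3-w^2]_+,\qquad\dot w=v+\mu w ,
\]
whose switching curve has a cusp. The only nonzero component of $\gamma$ is $[a\cos^3\ph-\sin^2\ph]_++\calO(\|y\|_\infty)$. From \eqref{e:fix} and \eqref{e:cap} we get $\|y\|_\infty\le Ca\av{|\gamma|}\le C'a(a^{3/2}+\|y\|_\infty)$, so $y=\calO(a^{5/2})$. Then \eqref{e:fix} gives
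\[
\mu(a)=-a\av{\cos\ph\,[a\cos^3\ph-\sin^2\ph]_+}+\calO(a^{7/2})\sim-\frac2{3\pi}a^{5/2}.
\]

\subsection{Rational orders with second order modulus terms}\label{s:rational}

We couple \eqref{e:radial} to the stable linear equations
\begin{equation}\label{e:filters}
\dot z_0=-z_0+w|w|,\qquad\dot\xi_1=B_1\xi_1+b_1w|w|,\qquad\dot\xi_2=B_2\xi_2+b_2z_0|w|,
\end{equation}
where $B_1,B_2$ are Hurwitz matrices and $b_1,b_2$ are vectors, and we put $z_i=c_i\xi_i$ with rows $c_1,c_2$. Let $Y_0$ be the periodic solution of $Y_0'=-Y_0+f_1$, and let $f_2=Y_0|\sin\ph|$. If $R\ge0$ on the orbit, then \eqref{e:flat} gives
\begin{equation}\label{e:z}
z_0=a^2(Y_0+\calO(|\mu|)),\qquad z_1=a^2(U+\calO(|\mu|)),\qquad z_2=a^3(V+\calO(|\mu|)).
\end{equation}
Here $U$ and $V$ are \emph{responses} to $f_1$ and $f_2$ in the sense of Appendix~\ref{a:dense}, and any pair of responses can be obtained. The choices $R=|w|$, $R=|z_0|$, and $R=|z_2|$ with $V\not\equiv0$ give the orders $1$, $2$ and $3$.

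Now let $\nu=2+l_1/l_2$ with integers $l_1>l_2\ge1$. This covers all rational $\nu>3$. Put
\[
M=2l_1-1,\qquad j=2(l_1-l_2)-1,\qquad\text{so that}\quad 1\le j<M,\quad\frac{M+1}{M-j}=\frac{l_1}{l_2}.
\]

Since $M$ is odd, $\sin^M\ph$ is antiperiodic. By Lemma~\ref{l:dense} there is a response $U$ to $f_1$ that has the same $M$-jet at $0$ as $\sin^M\ph$ and is as close to it in $C^M$ as we like. It is antiperiodic, so Taylor's theorem at $0$ and $\pi$ shows that we can achieve $|U|\ge\frac12|\sin\ph|^M$.

The function $f_2$ is Lipschitz and antiperiodic. It has a corner at $0$, because $Y_0(0)=-\int_0^\infty\rme^{-s}f_1(s)\D s<0$. So it has infinitely many nonzero Fourier coefficients. By Vandermonde's determinant, real trigonometric polynomials with these frequencies realize every $j$-jet at $0$. By Lemma~\ref{l:dense}, so do the responses to $f_2$. We choose one with $V=\ph^j(1+o(1))$ at $0$, and take
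\[
R=|z_1+z_2|+|z_1-z_2|-2|z_1|=2\big[\,|z_2|-|z_1|\,\big]_+\ge0 .
\]
By \eqref{e:radial2} and \eqref{e:z},
\[
-\mu=2a^2\big\langle[\,a|V|-|U|\,]_+\big\rangle+\calO(a^2|\mu|).
\]
The integrand is supported within distance $\calO(a^{1/(M-j)})$ of $0$ and $\pi$, and both points contribute equally. Substituting $\ph=a^{1/(M-j)}\tau$ yields
\[
-\mu(a)\sim\frac2\pi\,a^{2+\frac{M+1}{M-j}}\int_{-1}^1\big(|\tau|^j-|\tau|^M\big)\D\tau .
\]
So the order is $\nu$.

Every nonlinear term is a linear form times the modulus of a linear form. To obtain terms that are literally $u_i|u_j|$, add a second copy $\xi_1^*$ of the equation for $\xi_1$, and replace $-2|z_1|$ in $R$ by $-2|c_1\xi_1^*|$. On periodic orbits $\xi_1^*=\xi_1$, so $\mu(a)$ is unchanged. The forms $w$, $z_1\pm z_2$ and $c_1\xi_1^*$ are now linearly independent and can be taken as coordinates. This completes the proof of Theorem~\ref{t:orders}.

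\subsection{A $4$D example with many limit cycles}\label{s:4D}

The idea is to bring the branch close to a fold, and to let a fast, weakly damped mode ripple the fold through a tangent switching surface.

\begin{proof}[Proof of Theorem~\ref{t:nobound}]
We choose, in this order, a large odd integer $l$, a small $\beta>0$ and a large $\kappa>0$. The further parameter is $\eps$. With $z\in\C$ and $b=\beta l^{-2}/\hat f_1(l)$, consider \eqref{e:radial} together with
\begin{equation}\label{e:4D}
\begin{aligned}
\dot z&=(-\beta+\rmi l)z+\eps^4b\,w|w|,\\
R&=\rho-\pi\eps|w|-\tfrac{\pi\kappa}2|h|,\qquad h=\rho(\rho-\eps^2)-2\kappa(\eps^5v+\re z).
\end{aligned}
\end{equation}
The switching surfaces $\{w=0\}$ and $\{h=0\}$ are smooth and transversal at $0$, and the pieces have degree five. At $\eps=0$ periodic orbits have $z=0$, so $\mu(a,0)=-a^2+\frac{\pi\kappa}2a^4$ and the order is two.

Let $W$ be the periodic solution of $W'=(-\beta+\rmi l)W+bf_1$. Its Fourier coefficients are $b\hat f_1(j)/(\beta+\rmi(j-l))$, so $W\to l^{-2}\rme^{\rmi l\ph}$ uniformly as $\beta\to0$. We choose $\beta$ such that $U:=\cos\ph+\re W$ satisfies
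\begin{equation}\label{e:U}
|U-\cos\ph-l^{-2}\cos l\ph|\le l^{-4}.
\end{equation}

We examine the branch at $a=\eps+\kappa\eps^3t$, $|t|\le\frac12$, as $\eps\downarrow0$. In what follows the constants in $\calO(\cdot)$ are absolute, and the estimates hold once $\eps$ is small in terms of $l,\beta,\kappa$. By Theorem~\ref{t:branch}, $r=\eps(1+o(1))$, and hence $z=\eps^6(W+o(1))$. So $R=\calO(\eps^2)$, and \eqref{e:radial2} gives
\[
r=a+\calO(\eps^3),\qquad\av{1/r}=a^{-1}(1+\calO(\eps^4)).
\]
Inserting the first of these into $h$, we find
\[
h=2\kappa\eps^6\big(t-U+\calO(1/\kappa)+o(1)\big).
\]
Since $(\mu+R)/r=-(1/r)'$ has mean zero, we have
\[
0=\mu\av{1/r}+a-2\eps-\tfrac{\pi\kappa}2\av{|h|/r}.
\]
Solving for $\mu$ and using $a(2\eps-a)=\eps^2-\kappa^2\eps^6t^2$, we obtain
\begin{equation}\label{e:window}
\frac{\eps^2-\mu(a,\eps)}{\kappa^2\eps^6}=t^2-\pi\av{|t-U|}+\calO(1/\kappa)+o(1).
\end{equation}

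It remains to evaluate the mean. We have
\begin{gather*}
\av{|t-\cos\ph|}=\tfrac2\pi\big(\sqrt{1-t^2}+t\arcsin t\big)=\tfrac1\pi\big(2+t^2\big)+\calO(t^4),\\
\av{\cos l\ph\,\sgn(t-\cos\ph)}=-\tfrac2{\pi l}\sin(l\arccos t).
\end{gather*}
For real $x,\delta$, the quantity $|x-\delta|-|x|+\delta\sgn x$ is at most $2|\delta|$ in modulus, and it vanishes unless $|x|\le|\delta|$. The set where $|t-\cos\ph|\le l^{-2}$ has measure $\calO(l^{-2})$. Together with \eqref{e:U} this gives
\[
t^2-\pi\av{|t-U|}=-2-2l^{-3}\sin(l\arccos t)+\calO(t^4+l^{-4}).
\]
At the points $t_i=\sin(i\pi/l)$, $i=0,\dots,N$, the sine equals $\pm1$ alternately, because $l$ is odd. Also $t_i^4\le(N\pi/l)^4$. Take $l$ large in terms of $N$, and $\kappa=l^4$. Then, for all small $\eps$, the left-hand side of \eqref{e:window} at $t_0,\dots,t_N$ is alternately above $-2+l^{-3}$ and below $-2-l^{-3}$.

Hence $\mu(\cdot,\eps)$ takes every value in some open interval at least $N$ times. By Theorem~\ref{t:analytic} this function is definable, so all but finitely many of these values have a finite preimage. They give at least $N$ isolated periodic orbits. As $\eps\to0$, these orbits and the parameters tend to $0$.
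\end{proof}

\section{Discussion}

For continuous piecewise smooth nonlinearities, the first nonzero Lyapunov coefficient keeps most of its classical meaning. It gives a unique orbit, its stability and its scaling law, whatever the switching set looks like. What changes is that the exponent need not be an integer, and that it no longer controls the unfolding. In Proposition~\ref{p:cyc}(b) neither effect occurs, so for a given model it is worth checking the position of the switching surfaces relative to the center eigenspace.

Some questions remain open. We do not know whether the cyclicity is bounded in terms of the degree and the number of switching surfaces when $n=3$, since \eqref{e:4D} uses a fast rotating mode. The dimension of the examples in \S\ref{s:rational} depends on $\nu$, and we have not determined the orders that occur in a fixed dimension. We have also not addressed the center problem and the exact cyclicity of the planar eight-parameter family of \cite{SR}, nor the case of an additional zero eigenvalue considered there.

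\appendix
\section{Appendix}

\subsection{The number of switchings}

Bounds of the following kind are due to Sussmann \cite{Sus}, see also \cite{Shen}. We give a direct proof for continuous selections, which starts with a lemma on the turning of a curve.

\begin{lemma}\label{l:turn}
Let $f_0,\dots,f_d$ be vector valued Lipschitz functions on an interval of length at most $1$. Put $f_{d+1}=0$ and $F_j=(f_0,\dots,f_j)$, and suppose that $|f_j'-f_{j+1}|\le C|F_j|$ almost everywhere, for $0\le j\le d$. Then for each $j$ and each $\eps>0$ the interval can be cut into at most $M(d,C,\eps)$ subintervals such that, in the interior of each, either $F_j\equiv0$, or $F_j$ has no zero and $F_j/|F_j|$ varies by at most $\eps$.
\end{lemma}

\begin{proof}
If $|F'|\le C'|F|$ on an open interval, then $F$ vanishes identically or nowhere, and its direction moves with speed at most $C'$. So the conclusion holds for $F$, with a bound depending on $C'$ and $\eps$. This settles $j=d$.

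We proceed by downward induction. Apply the statement for $F_{j+1}$ with a small $\delta$ in place of $\eps$. Consider a subinterval on which the direction of $F_{j+1}=(F_j,f_{j+1})$ stays within $\delta$ of a unit vector $(\xi,\xi')$. If $|\xi|\ge2\delta$, then $|F_j|\ge\delta|F_{j+1}|$, and the first paragraph applies to $F_j$.

Otherwise $|F_j|\le3\delta|F_{j+1}|$, and
\[
F_j'=(0,\dots,0,f_{j+1})+\calO(|F_j|)=|F_{j+1}|\,(e+\calO(\delta))
\]
for a constant unit vector $e$. Write $F_j=\alpha e+\beta$ with $\beta\perp e$. Then $\alpha$ is strictly increasing and $|\beta'|\le C_1\delta\alpha'$, where $C_1$ depends on $d$ and $C$. Cut the subinterval at the zero of $\alpha$, if there is one. On each part let $\beta_0$ be the value of $\beta$ at the end where $|\alpha|$ is smallest. Then $|\beta-\beta_0|\le C_1\delta|\alpha|$. So the direction of $F_j$ is within $2C_1\delta$ of the direction of $\alpha e+\beta_0$, which moves monotonically along a quarter of a great circle. If $8C_1\delta\le\eps$, then at most $\pi/\eps$ further cuts suffice on each part.
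\end{proof}

\begin{proposition}\label{p:switch}
Let $\mathcal X$ be a continuous selection of vector fields $\mathcal X_1,\dots,\mathcal X_m$ that are analytic near a point. There are a neighborhood of this point and a number $M$ such that, for every solution of $\dot x=\mathcal X(x)$ in this neighborhood, each time interval of length at most $1$ can be cut into at most $M$ subintervals, on each of which one piece is active throughout.
\end{proposition}

\begin{proof}
Say that $S\subset\{1,\dots,m\}$ \emph{covers} a time interval if at each time some piece in $S$ is active. We prove the bound for intervals covered by $S$, by induction on $|S|$. The case $|S|=1$ is trivial.

Fix $s_0\in S$. Let $D_0=(\mathcal X_s-\mathcal X_{s_0})_{s\in S}$, and let $D_j$ be its $j$th Lie derivative along $\mathcal X_{s_0}$. The ring of analytic germs is Noetherian, so there is $d$ with $|D_{d+1}|\le C|(D_0,\dots,D_d)|$ on a neighborhood. Put $f_j=D_j(x(t))$ for $j\le d$. Since $|\dot x-\mathcal X_{s_0}(x)|\le|f_0|$, we have $f_j'=D_{j+1}(x)+\calO(|f_0|)$. So Lemma~\ref{l:turn} applies, and we use it with $j=0$ and $\eps=m^{-3/2}/3$.

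On a subinterval where $f_0\equiv0$, the piece $s_0$ is active throughout. On any other subinterval, fix an interior time. The vectors $\mathcal X_s(x)$, $s\in S$, then form a set of diameter at least $m^{-1/2}|f_0|$. So $S$ splits into nonempty parts $S_1,S_2$ whose vectors are at least $m^{-3/2}|f_0|$ apart. By the choice of $\eps$, we have $\mathcal X_s(x)\ne\mathcal X_{s'}(x)$ for $s\in S_1$ and $s'\in S_2$ throughout the interior of the subinterval. Since $\mathcal X$ is continuous, one of $S_1,S_2$ covers the subinterval, and the induction hypothesis applies.
\end{proof}

\subsection{Periodic responses of stable linear systems}\label{a:dense}

Let $f$ be a real $2\pi$-periodic function whose Fourier coefficients $\hat f(l)$ are absolutely summable, as is the case for Lipschitz $f$. A \emph{response} to $f$ is a function $c\,\xi$, where $\xi$ is the periodic solution of $\xi'=B\xi+bf$, for a real Hurwitz matrix $B$ of any size, a column $b$ and a row $c$. The responses form a vector space, as one sees by taking direct sums. Let $C^M_f$ be the space of real periodic $C^M$ functions whose Fourier coefficients vanish wherever those of $f$ do.

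\begin{lemma}\label{l:dense}
Every function in $C_f^M$ is a $C^M$ limit of responses to $f$ that have the same $M$-jet at $0$ as this function.
\end{lemma}

\begin{proof}
The functions $U_\beta=(\partial_\ph+\beta)^{-1}(\partial_\ph+1)^{-M}f$, $\beta>0$, are responses and lie in $C^M_f$. Let $T$ be a continuous functional on $C^M$ that annihilates all of them, and put $t_l=T(\rme^{\rmi l\ph})=\calO((1+|l|)^M)$. Then
\[
\sum_l\frac{t_l\hat f(l)}{(1+\rmi l)^M}\,\frac1{\beta+\rmi l}=0\qquad\text{for }\beta>0.
\]
The numerators are absolutely summable, so the left-hand side is meromorphic in $\beta\in\C$, and its residues vanish. Thus $t_l=0$ whenever $\hat f(l)\neq0$. By Fej\'er's theorem $T$ vanishes on $C^M_f$, so the $U_\beta$ span a dense subspace. The $M$-jet at $0$ is a continuous linear map of finite rank, so it has the same image on this subspace as on $C_f^M$. Hence the jet of an approximation can be corrected by a small element of the subspace.
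\end{proof}

\end{document}
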